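\documentclass[11pt]{article}
\usepackage{latexsym,amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$\medskip}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\Rees{\mathcal{R}}
\def\VV{\mathcal{V}}
\def\PP{\mathbb{P}}
\def\lar{\longrightarrow}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rt}{rt}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syz}{Syz}

\begin{document}

\title{{\sc Determinants and Degrees for the Equations of Almost Complete
Intersections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
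Let $I$ be an ideal of finite colength minimally generated by $d+1$ forms of
degree $n$ in $d$ variables. For every such ideal we build from its syzygies a
square matrix whose determinant is the elimination equation raised to the degree
of the associated map. Blocks of these matrices determine all the other equations
of the Rees algebra. We find exactly when the elimination equation is a resultant
of linear and quadratic equations alone. We then show that its degree is the
relation type of $I$ for all binary and for general ternary forms. For special
ideals the relation type can be cubic in $n$ when $d=3$, and doubly exponential
in $d$.
\end{abstract}

\section{Introduction}

\noindent
Let $R=k[x_1,\ldots,x_d]$ and let $I=(a_1,\ldots,a_{d+1})$ be an almost complete
intersection of finite colength, generated in degree $n$. The {\em equations} of
$I$ are the elements of the ideal $L$ in the presentation
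\[ 0\to L\lar S=R[T_1,\ldots,T_{d+1}]\lar R[It]\to 0,\qquad T_i\mapsto a_it .\]
Those of degree one in the $T_i$ are the syzygies of $I$. Those with constant
coefficients are the multiples of the {\em elimination equation} $F$, which
defines the image of the map $\Psi_I:\PP^{d-1}\to\PP^d$ given by the $a_i$. This
paper is about the passage from the syzygies to $F$, and about the equations that
lie between them.

Hong, Simis and Vasconcelos \cite{HSV} collect linear and quadratic equations
into a square matrix and take its determinant ${\rm Res}(L_1,L_2)$. For binary
forms they show that it is a power of $F$. Their main result in higher dimension
is that it is nonzero for ternary forms whose matrix of syzygies $\varphi$
satisfies $I_1(\varphi)=\m^{n-1}$, a condition that forces $n\leq 7$. They obtain
the same conclusion for quaternary quadrics with $I_1(\varphi)=\m^2$. The
construction is a form of the method of moving quadrics, which Cox, Goldman and
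Zhang \cite{CGZ} and D'Andrea \cite{DA} validated for ternary forms with exactly
$n$ syzygies of degree $n-1$.

The closest later work is that of Bus\'e, Chardin and Simis \cite{BCS}. In any
dimension, they resolve the part of $R[It]$ of degree $\mu$ in the $x_i$,
provided $\mu\geq\reg I-n$. For general forms this covers about half of the
degrees in which nonlinear equations occur, and their resolution reduces to a
square matrix only for $d\leq3$ or $(d,n)=(4,2)$. In all degrees, Cid-Ruiz,
Polini and Ulrich \cite{CPU} identify the nonlinear equations with a dual of the
symmetric algebra.

\begin{Notation}\rm We keep the following conventions throughout.
\begin{itemize}
\item $k$ is an infinite field, $d\geq2$ and $\m=(x_1,\ldots,x_d)$. The ideal $I$
is $\m$-primary and minimally generated by the $a_i$, so $n\geq 2$.
\item $P=k[T_1,\ldots,T_{d+1}]$, with irrelevant ideal $\n$, and $\Rees=R[It]$.
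\item $L_i$ is the part of $L$ of degree $i$ in the $T_j$, so that
$\Sym(I)=S/(L_1)$. For a bigraded $S$-module $X$, we write $X_{[\mu]}$ for its
part of degree $\mu$ in the $x_j$. It is a graded $P$-module.
\item $e=\deg F$ is the {\em elimination degree}, and $\delta$ is the degree of
$\Psi_I$ onto its image. Thus $e\delta=n^{d-1}$. Determinants are compared up to
nonzero scalars.
\item $H_1$ is the first Koszul homology of the $a_i$. A syzygy with coefficients
of degree $j$ has degree $j+n$ in $H_1$.
\item The {\em relation type} $\rt(I)$ is the least $i$ with
$L=(L_1,\ldots,L_i)$, and $\reg\Rees=\max_\mu\reg_P\Rees_{[\mu]}$. One has
$e\leq\rt(I)\leq\reg\Rees+1$.
\end{itemize}
\end{Notation}

Our main result removes all the restrictions on $d$, $n$ and $I$. For each
$\mu\geq0$, repeated extraction of $I$ from its syzygies produces a square matrix
$\Phi_\mu$ over $P$ such that (Theorems~\ref{main} and \ref{all})
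\[ \Phi_\mu=\begin{bmatrix}E&C\\0&D\end{bmatrix},\qquad
\det\Phi_\mu=F^{\delta},\qquad (L/(L_1))_{[\mu]}\simeq\ker D .\]
We call $D$ the {\em border}. The range treated in \cite{BCS} is the one in which
the border has no rows, and the matrices of \cite{HSV} fall within it. The
principle that a Cohen--Macaulay module on a hypersurface yields a determinantal
formula is classical (see \cite{Be}, \cite{ES}). The work here is to write the
matrix in terms of syzygies and to read $L$ from it.

One would like to dispense with the border and have $F={\rm Res}(L_1,L_2)$ in
every dimension. Theorem~\ref{exact} gives a necessary and sufficient condition
for this, with no genericity assumption. It never holds outside the three
families considered in \cite{HSV}: binary forms, ternary forms and quaternary
quadrics.

The border also allows us to decide whether $F$ is the last equation, that is,
whether $\rt(I)=e$. This is known under a depth hypothesis on the associated
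graded ring \cite{MPV}, and monomial ideals are treated in \cite{LS}. It would
follow from the equality $\reg\Rees=\reg P/(F)$, a case of a conjecture of
Eisenbud and Ulrich \cite[Conjecture 1.3]{EU}. That conjecture holds for several
classes of binary monomial ideals \cite{RTT}, but D.~T.~Trung \cite{Tr} found a
binary counterexample. We settle it for almost complete intersections, dimension
by dimension. It is true for all binary ideals (Theorem~\ref{binary}) and for
general ternary ones (Corollary~\ref{general}). In characteristic zero it is
false for each $d\geq3$: there are ternary ideals with
\[ e=n^2,\qquad \rt(I)\geq (n^3-9n+14)/6 \]
(Theorem~\ref{ternary}). Finally, the relation type can be doubly exponential in
$d$ (Corollary~\ref{koh}), so it is not bounded by any polynomial in $e$.

\section{Syzygies and Determinants}

We begin with the modules that our matrices will present.

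\subsubsection*{The Veronese modules}

Let $T_i$ act on $R$ as multiplication by $a_i$. For $\mu\geq0$ consider the
graded $P$-module
\[ M_\mu=\bigoplus_{p\in\mathbb Z}R_{\mu+pn},\]
with $R_{\mu+pn}$ in degree $p$. As in \cite{EU}, we view $\Rees_{[\mu]}$ as the
submodule of $M_\mu$ generated by $R_\mu$.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item[{\rm (i)}] $M_\mu$ is Cohen--Macaulay of dimension $d$, and is torsionfree
of rank $\delta$ over $P/(F)$.
\item[{\rm (ii)}] Set $\sigma=(d+1)n-d$. For every $j$, the vector space
$(H_1)_j$ is dual to $(R/I)_{\sigma-j}$.
\end{enumerate}
\end{Lemma}

\demo The ring $R$ is a finite $P$-module of depth and dimension $d$, and $M_\mu$
is a direct summand of it. Moreover $M_\mu$ is torsionfree of rank one over the
domain $M_0$, whose field of fractions has degree $\delta$ over that of
$P/(F)=k[a_1,\ldots,a_{d+1}]$. This proves (i). Part (ii) is local duality,
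applied to $H_1\simeq{\rm Ext}^d_R(R/I,R)(-(d+1)n)$. \QED

\subsubsection*{The determinant}

Choose a graded vector space $V$ with $R=V\oplus I$, for instance the span of the
standard monomials. Every form $u\in R$ has an expansion
$\varepsilon(u)\in V\otimes P$ that gives back $u$ under $T_i\mapsto a_i$. To
find it, write $u=v+\sum c_ia_i$ with forms $v\in V$ and $c_i\in R$, and put
recursively
\[ \varepsilon(u)=v+\sum T_i\,\varepsilon(c_i).\]
This iterates the extraction process of \cite{HSV}. To a homogeneous syzygy
$z=(z_1,\ldots,z_{d+1})$ attach the vector
\[ \Phi(z)=\sum T_i\,\varepsilon(z_i)\in V\otimes P .\]

Now fix homogeneous bases of $\bigoplus_pV_{\mu+pn}$ and of
$\bigoplus_q(H_1)_{\mu+qn}$, and represent the second one by syzygies $z$. Let
$\Phi_\mu$ be the matrix whose columns are the coordinates of the vectors
$\Phi(z)$. We say that a row indexed by $V_{\mu+pn}$ has {\em level} $p$, and
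that a column indexed by $(H_1)_{\mu+qn}$ has level $q$. Their common entry is a
form of degree $q-p$, and it is zero if $q\leq p$. By Lemma~\ref{basic}(ii), all
columns have level at most $d$.

\begin{Theorem}\label{main}
For every $\mu\geq0$, the matrix $\Phi_\mu$ is square and is a minimal free
resolution of $M_\mu$. Its determinant is $F^{\delta}$.
\end{Theorem}

\demo Let $G=\bigoplus_pV_{\mu+pn}\otimes P(-p)$. Since $V\simeq R/I=R/\n R$,
evaluation gives an exact sequence
\[ 0\to K\lar G\lar M_\mu\to0,\qquad K\subset\n G .\]
By Lemma~\ref{basic}(i) and the Auslander--Buchsbaum formula, $K$ is free. It has
the same rank as $G$, because $FM_\mu=0$.

Take Koszul homology with respect to $T_1,\ldots,T_{d+1}$. The connecting map
\[ \bigoplus_q(H_1)_{\mu+qn}=H_1({\bf T};M_\mu)\lar H_0({\bf T};K)=K/\n K \]
is an isomorphism, since $H_1({\bf T};G)=0$ and $K\subset\n G$. It is computed by
lifting a cycle $(z_i)$ to $(\varepsilon(z_i))$ and applying the Koszul
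differential, which gives $\Phi(z)$. By Nakayama's lemma the columns of
$\Phi_\mu$ form a basis of $K$.

It follows that the order of $\det\Phi_\mu$ at a height one prime of $P$ is the
length of $M_\mu$ at that prime. By Lemma~\ref{basic}(i), this length is $\delta$
at $(F)$ and zero at the others. \QED

In particular $\Phi_\mu$ has at most $n^{d-1}$ rows, as its nonzero entries have
positive degree.

\subsubsection*{The border}

Call a row {\em low} if its level is at most $0$, and a column low if its level
is at most $1$. Listing the low rows and columns first, we have
\[ \Phi_\mu=\begin{bmatrix}E&C\\0&D\end{bmatrix}.\]

\begin{Theorem}\label{all}
For every $\mu\geq0$ there are isomorphisms of graded $P$-modules
\[ (\coker E)_{\geq0}\simeq\Sym(I)_{[\mu]},\qquad
\ker D\simeq(L/(L_1))_{[\mu]},\qquad
\coker D\simeq\bigoplus_{p\geq1}(R/I^p)_{\mu+pn}.\]
The second one sends $w$ to the class of $Cw$.
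\end{Theorem}

\demo Put $X=\coker E$. As $\Phi_\mu$ is injective, so is $E$, and the snake
lemma gives
\[ 0\to\ker D\stackrel{C}{\lar}X\lar M_\mu\lar\coker D\to0 .\]
Here $\ker D$ lives in degrees $\geq2$ and $\coker D$ in degrees $\geq1$. Hence
$X_0=R_\mu$ and $X_1\subset R_{\mu+n}$.

The resolution $E$ shows that $\reg X\leq0$. Therefore $X_{\geq0}$ is generated
by $X_0$ and has linear relations. These relations form the kernel of
$R_\mu\otimes P_1\to R_{\mu+n}$, which is the part of $L_1$ with coefficients of
degree $\mu$. Thus $X_{\geq0}=\Sym(I)_{[\mu]}$, and its image in $M_\mu$ is
$\Rees_{[\mu]}$. The other two isomorphisms now follow from the exact sequence.
\QED

If $\mu<n$, the low rows are indexed by $R_\mu$ and $Cw$ is itself an equation of
$I$. For larger $\mu$ one obtains the equation by replacing, in each term of a
row of level $-j$, any $j$ factors $T_i$ by the corresponding $a_i$.

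When $\mu\geq\reg I-n$ the border has no rows. Then $(L/(L_1))_{[\mu]}$ is the
free module $\bigoplus_{q\geq2}(H_1)_{\mu+qn}\otimes P(-q)$, as found in
\cite{BCS}. For smaller $\mu$ the theorem is a companion to the duality of
\cite{CPU}, which also describes this module as a kernel.

\begin{Example}\rm Let $I=(x^3,y^3,z^3,x^2y)$ and $\mu=2$. This ideal has a
linear syzygy, so it is not covered by the ternary results of \cite{HSV}.
\begin{itemize}
\item The rows are indexed by $x^2,xy,y^2$; $\ xz,yz$; $\ z^2,xy^2z^2$.
\item Put $s=xT_4-yT_1$. The columns come from the syzygies
$xs,\ ys,\ y^2T_4-x^2T_2$; $\ zs,\ xy^2zs$; $\ y^2z^2s,\ xyz^2s$.
\item In this order $\Phi_2$ is block diagonal, with blocks
\[ \begin{bmatrix}T_4&0&-T_2\\-T_1&T_4&0\\0&-T_1&T_4\end{bmatrix},\quad
\begin{bmatrix}T_4&-T_1T_2\\-T_1&T_4^2\end{bmatrix},\quad
\begin{bmatrix}-T_1T_2&T_4^2\\T_4&-T_1\end{bmatrix}.\]
Thus $\det\Phi_2=F^3$, where $F=T_4^3-T_1^2T_2$.
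\item The last row is the border. Its syzygy $(T_1,T_4)$ gives the equation
$z^2F$.
\end{itemize}
\end{Example}

\subsubsection*{Resultants of linear and quadratic equations}

An element of $L_{[\mu]}$ has a column of coefficients in $P$ with respect to the
monomials of degree $\mu$. By a {\em resultant of $L_1$ and $L_2$ in degree
$\mu$} we mean the determinant of a square matrix formed by such columns, each
coming from $L_1$ or from $L_2$. Consider the condition
\begin{equation}\label{cond}
(d-2)n-d<\mu<n\qquad\mbox{and}\qquad \m^{\mu+n}\subset I .
\end{equation}

\begin{Theorem}\label{exact} Let $\mu\geq1$.
\begin{enumerate}
\item[{\rm (i)}] If {\rm (\ref{cond})} holds, then $L_{[\mu]}$ is free on the
columns of $\Phi_\mu$, and $F^\delta$ is a resultant of $L_1$ and $L_2$ in degree
$\mu$.
\item[{\rm (ii)}] $F$ is a resultant of $L_1$ and $L_2$ in degree $\mu$ if and
only if $\delta=1$ and {\rm (\ref{cond})} holds.
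\item[{\rm (iii)}] Condition {\rm (\ref{cond})} can hold only if $d\leq3$ or
$(d,n)=(4,2)$.
\end{enumerate}
\end{Theorem}

\demo By Lemma~\ref{basic}(ii), $\Phi_\mu$ has a column of level at least $3$ if
and only if $\sigma-\mu-3n\geq0$, that is, $\mu\leq(d-2)n-d$. Also $M_\mu$ is
generated by $R_\mu$ if and only if $\mu<n$ and $\m^{\mu+n}\subset I$. So
(\ref{cond}) says that $M_\mu$ is generated in degree $0$ and related in degrees
$1$ and $2$. Theorem~\ref{main} then gives (i) and one implication in (ii).

Conversely, let $B$ be a square matrix of the required kind with $\det B=F$. Its
cokernel is Cohen--Macaulay, with $(F)$ as its only associated prime and length
one there. It maps onto $N=\Rees_{[\mu]}$, which is nonzero at $(F)$. Hence
$\coker B=N$. So $N$ is Cohen--Macaulay of rank one over $P/(F)$, and
$\reg N\leq1$. Since $N$ has rank one and $\mu\geq1$, all the ratios $x_i/x_1$
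lie in the field of fractions of $P/(F)$. This means that $\delta=1$.

Put $Y=M_\mu/N$. The two modules have the same rank, so $\dim Y\leq d-1$, and the
depth lemma gives ${\rm depth}\,Y\geq d-1\geq1$. The only local cohomology of $Y$
is therefore $H^{d-1}_\n(Y)$. It embeds in $H^d_\n(N)$, which vanishes in degrees
above $1-d$. Thus $\reg Y\leq0$, and $Y$ is generated in degrees $\leq0$. But
$Y_0=0$, so $Y$ has finite length. Having positive depth, it is zero. Hence
$M_\mu=\coker B$, which gives (\ref{cond}).

Finally, the inequalities in (\ref{cond}) imply $(d-3)n\leq d-2$. As $n\geq2$,
this proves (iii). \QED

Part (i) also follows from \cite{BCS}; the point of the theorem is the converse.
By Lemma~\ref{basic}(ii), the ideals of \cite{HSV} satisfy (\ref{cond}). One
takes $\mu=s-1$ for binary forms with syzygies of degrees $r\leq s$, and
$\mu=n-1$ in the ternary and quaternary cases.

\section{Binary Ideals}

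We now use the border to bound the degrees of the equations. The first step is
valid in any dimension. It uses the technique of \cite{GLP}, in the form given to
it in \cite[Section 2]{CFN}.

\begin{Proposition}\label{fibers}
Suppose that $\delta=1$ and that only finitely many geometric fibers of $\Psi_I$
have length greater than two. Then $\reg\Rees=e-1$ and $\rt(I)=e$.
\end{Proposition}

\demo The module $\Rees_{[0]}=P/(F)$ has regularity $e-1$. Fix $\mu\geq1$ and put
$Q=\coker D$, so that
\[ 0\to\Rees_{[\mu]}\lar(M_\mu)_{\geq0}\lar Q\to0 .\]
The columns of $\Phi_\mu$ have level at most $d$, and hence its rows have level
at most $d-1$. Thus $\reg(M_\mu)_{\geq0}\leq d-1\leq e-1$, where $e=n^{d-1}$. It
remains to prove that $\reg Q\leq e-2$ when $Q\neq0$. In that case
$(d,n)\neq(2,2)$, so $d-1\leq e-2$.

The forms of degree $\mu$ restrict onto the sections of $\mathcal O(\mu)$ on any
scheme of length at most two. By Nakayama's lemma $Q$ has finite support in
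$\PP^d$, that is, $\dim Q\leq1$.

Let $\omega$ be the sum of $q-1$ over the levels $q$ of the columns of $D$, minus
the sum of $p-1$ over the levels $p$ of its rows. The same expression for
$\Phi_\mu$ equals $\deg\det\Phi_\mu=e$. For $E$ it is at least $1$. Indeed, a
nonzero maximal minor of $E$ matches its columns with distinct rows of smaller
level. Each matched pair contributes $q-p\geq1$, each remaining row contributes
$1-p\geq1$, and $E$ has at least one row. Hence $\omega\leq e-1$.

Let $D:G_1\to G_0$ have $h$ rows. Its Buchsbaum--Rim complex $G_\bullet$
(\cite[A2.6]{Ei}) has the terms
\[ G_i=\wedge^{h+i-1}G_1\otimes(\Sym_{i-2}G_0)^*\otimes\wedge^hG_0^*,
\qquad i\geq2 .\]
As all levels in $D$ are at least $1$, these terms are generated in degrees at
most $(\omega+i-1)-(i-2)=\omega+1$. The homology of $G_\bullet$ is supported on
the support of $Q$, so it has dimension at most one. The spectral sequences of
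local cohomology then show that $H^j_\n(Q)$ is a subquotient of
$H^{d+1}_\n(G_{d+1-j})$. Therefore
\[ \reg Q\leq\max_i\{\reg G_i-i\}\leq\max\{d-1,\ \omega-1\}\leq e-2 .\]
\QED

\begin{Theorem}\label{binary}
If $d=2$, then $\reg\Rees=e-1$ and $\rt(I)=e$.
\end{Theorem}

\demo If $\delta=1$, almost all fibers have length at most one, and
Proposition~\ref{fibers} applies. In general, L\"uroth's theorem gives coprime
forms $u,v$ of degree $\delta$ such that $a_i=b_i(u,v)$, where the $b_i$ are
forms of degree $e$ that define a birational map. Let $\Rees'$ be the Rees
algebra of $(b_1,b_2,b_3)\subset k[u,v]$. Since $R$ is free over $k[u,v]$, we
have $\Rees=R\otimes_{k[u,v]}\Rees'$. Each $\Rees_{[\mu]}$ is thus a direct sum
of modules $\Rees'_{[\mu']}$, and these have regularity at most $e-1$. \QED

\section{Ternary Ideals}

In this section $d=3$ and $R=k[x,y,z]$.

\subsubsection*{The elimination equation}

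For ternary forms, linear and quadratic entries are always enough once the border
is allowed.

\begin{Corollary} Let $s$ be the dimension of the space of syzygies of $I$ with
coefficients of degree $n-2$. Then
\[ F^\delta=\det\begin{bmatrix}E&C\\0&D\end{bmatrix},\]
where $E$ is a linear matrix of size $\binom{n+1}{2}\times(n+s)$, $C$ is a
quadratic matrix of size $\binom{n+1}{2}\times\binom n2$, and $D$ is a linear
matrix of size $s\times\binom n2$.
\end{Corollary}

\demo Take $\mu=n-1$, and apply Lemma~\ref{basic}(ii) with $\sigma=4n-3$. There
are $\binom{n+1}2$ rows of level $0$, $s$ rows of level $1$, and no others. There
are $\dim R_{n-2}=\binom n2$ columns of level $2$ and none of higher level. The
remaining $n+s$ columns have level $1$. \QED

The case $s=0$ is the formula of \cite{CGZ} and \cite{DA}.

\begin{Corollary}\label{general}
If $I$ is generated by four general ternary forms, then $\rt(I)=\reg\Rees+1=n^2$.
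\end{Corollary}

\demo A subscheme $\xi\subset\PP^2$ of length $j\leq3$ imposes independent
conditions on $R_n$. If it lies in a fiber of $\Psi_I$, the restrictions of the
$a_i$ to $\xi$ span a space of dimension at most one. This is a condition of
codimension $3(j-1)$ on the $a_i$, while $\xi$ moves in a family of dimension
$2j$. For general $a_i$, the subschemes of length two in the fibers thus form a
family of dimension at most one, and those of length three are finite in number.
So $\delta=1$ and Proposition~\ref{fibers} applies. \QED

\subsubsection*{Equations beyond the elimination degree}

The hypothesis on the fibers cannot be dropped. In the next family, $\Psi_I$ maps
the line $z=0$ onto a line with degree $n$.

\begin{Theorem}\label{ternary}
Let $k$ have characteristic zero and let $n=3l+1$ with $l\geq1$. Let
$f,g\in k[x,y]$ be general forms of degree $n$, and
\[ I=(f,\ g,\ z^n,\ x^{n-1}z).\]
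Then $\delta=1$ and $e=n^2$, while $L$ has a minimal generator of degree $1$ in
$x,y,z$ and of degree $(n^3-9n+14)/6$ in the $T_i$. In particular $\rt(I)>e$ if
$n\geq10$.
\end{Theorem}

The proof rests on a statement about binary forms. Let $A=k[T_1,T_2]$ act on
$k[x,y]$ through two coprime forms $f,g$ of degree $n$. Then
\[ M'=\bigoplus_pk[x,y]_{1+pn}\simeq A^2\oplus A(-1)^{n-2}.\]
Define two sets of integers and a set of $n+1$ monomials by
\begin{gather*}
\Gamma'=\{(n-1)\lambda:\ 0\leq\lambda\leq l\},\qquad
\Gamma=\Gamma'\cup\{(n-1)\lambda-1:\ 1\leq\lambda\leq l\},\\
\VV=\{x^{nb+1}:\ b\in\Gamma\}\cup\{x^{nb}y:\ b\in\Gamma'\}.
\end{gather*}
If $v\in\VV$ has degree $nb+1$, put $b_v=b$. These monomials define a map
\[ \theta:\bigoplus_{v\in\VV}A(-b_v)\lar M' .\]

\begin{Lemma}\label{pencil}
For general $f,g$, the kernel of $\theta$ is generated by one element, of degree
$\sum b_v-(n-2)$. Its coordinate at $v=x$ is nonzero.
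\end{Lemma}

\demo We may assume that $k$ is algebraically closed. Let $U$ be the variety of
coprime pairs $(f,g)$. Let $\Sigma\subset U$ be the closed set where $\VV$ fails
to span the $n$-dimensional fiber $M'/(f,g-1)M'$. This fiber is the space of
sections of $\mathcal O(1)$ on the scheme $f=0$ in $\PP^1$, and $v$ maps to
$v/g^{b_v}$. On the chart $x\neq0$, put $u=y/x$ and $w=x^n/g$. There the elements
of $\VV$ become
\begin{equation}\label{functions}
w^b\quad(b\in\Gamma),\qquad uw^b\quad(b\in\Gamma').
\end{equation}
We claim that $\Sigma$ has codimension at least two in $U$.

First take $f=xy^{n-1}$, and choose $g$ with $g(0,1)\neq0$ and
$g(1,u)\equiv\exp(-u)$ modulo $u^{n-1}$. The scheme $f=0$ consists of the point
$x=0$ and of ${\rm Spec}\,k[u]/(u^{n-1})$. On the second component, the $n-1$
elements of $\VV\setminus\{x,y\}$ become
\[ \exp(bu)\quad(0\neq b\in\Gamma),\qquad u\exp(bu)\quad(0\neq b\in\Gamma').\]
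As $\Gamma'\subset\Gamma$, these series are a basis of solutions of a linear
differential equation of order $n-1$ with constant coefficients. They are
therefore independent modulo $u^{n-1}$. These $n-1$ monomials vanish at $x=0$,
whereas $y$ does not. Hence $\VV\setminus\{x\}$ is a basis of the fiber.

This pair lies on two irreducible divisors of $U$: the one where $x$ divides $f$,
and the one where $f$ has a multiple root. So $\Sigma$ contains neither. We also
see that $\VV\setminus\{x\}$ is independent over $A$ for general $f,g$.

Off these two divisors, the roots $u_i$ of $f(1,u)$ and the values $w_i$ of $w$
there give $n$ points of $Z=\mathbb A^1\times(\mathbb A^1\setminus0)$. The points
are arbitrary, except that the $u_i$ are distinct. They determine $f$ up to a
scalar and $g$ modulo $f$. The functions (\ref{functions}) are linearly
independent and include $1,u,w^{n-2},w^{n-1}$. They thus map $Z$ injectively into
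$\PP^n$, and the closure $\overline Z$ of the image is a nondegenerate
irreducible surface. It suffices to show that the linearly dependent $n$-tuples
have codimension at least two in $Z^n$.

A general hyperplane section of a nondegenerate irreducible variety of positive
dimension spans the hyperplane, and it is irreducible if the variety has
dimension at least two \cite[Proposition 18.10]{Ha}. Hence a general linear space
of codimension two meets $\overline Z$ in a finite subset of $Z$ that spans it.
By semicontinuity, $n-1$ general points of $Z$ are independent and their span
meets $\overline Z$ in a finite set.

Suppose that an irreducible hypersurface $H\subset Z^n$ consists of dependent
tuples. If the projection $H\to Z^{n-1}$ omitting the $i$-th point is not
dominant, then membership in $H$ does not depend on that point. This cannot be so
for all $i$, and therefore some projection is dominant. Its general fiber is a
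curve contained in the span of $n-1$ general points, a contradiction. The claim
follows.

Now consider the set of $((f,g),t)\in U\times\PP^1$ such that $t$ lies in the
support of $\coker\theta$. Its fiber over each $t$ is a ${\rm GL}_2$-translate of
$\Sigma$, so this set has dimension less than $\dim U$. Thus, for general $f,g$,
the map $\theta$ is a surjection of vector bundles on $\PP^1$, of ranks $n+1$ and
$n$. Its kernel is a line bundle, and comparing degrees gives the first
assertion. The second holds because $\VV\setminus\{x\}$ is independent. \QED

\noindent{\bf Proof of Theorem~\ref{ternary}. }
For general $f,g$, the function $w^{n-1}$ takes $n$ distinct values at the roots
of $f$, so it generates $k(u)$ over $k(f/g)$. Since
\[ f/g=a_1/a_2,\qquad w^{n-1}=a_4^n/(a_3a_2^{n-1}),\qquad z/x=a_4/(a_2w),\]
the map $\Psi_I$ is birational onto its image, and $e=n^2$.

Give $z$ and $T_4$ weight $1$, give $T_3$ weight $n$, and give the other
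variables weight $0$. The ideal $L$ is homogeneous for this third grading. The
part of $S_{[1]}$ of weight $ln$ is a free $A$-module with basis
\[ xT_3^{l-\lambda}T_4^{n\lambda},\quad yT_3^{l-\lambda}T_4^{n\lambda}\quad
(0\leq\lambda\leq l),\qquad
zT_3^{l-\lambda}T_4^{n\lambda-1}\quad(1\leq\lambda\leq l).\]
These elements evaluate to the monomials $z^{ln}v$ with $v\in\VV$, and the one
that gives $v$ has degree $b_v+l$ in the $T_i$. By Lemma~\ref{pencil}, the part
of $L_{[1]}$ of weight $ln$ is $A\rho$ for a single form $\rho$. Its coefficient
at $xT_3^l$ is nonzero, and its degree in the $T_i$ is
\[ \sum b_v-(n-2)+l=\frac32(n-1)l(l+1)-(n-2)=\frac{n^3-9n+14}{6}.\]

No nonzero element of $A\rho$ is divisible by $T_4$ or by $y$. Multiplying by a
power of $T_4$, and also by $y$ in the second case, we conclude that $L_{[1]}$
vanishes in weights $<ln$ and that $L_{[0]}$ vanishes in weights $\leq ln$. So if
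$\rho$ is written in terms of trihomogeneous generators of $L$, only generators
that lie in $A\rho$ can contribute. One of them must be a scalar multiple of
$\rho$. \QED

\begin{Example}\rm For $n=10$ we have $\sum b_v=159$. The elimination equation
has degree $100$, and $L$ needs a generator of degree $154$.
\end{Example}

\begin{Remark}\rm Adding $x_4^n,\ldots,x_d^n$ to these ideals gives examples for
every $d\geq3$. The elimination equation does not change. The relation type does
not decrease, because setting the new $x_i$ and the new $T_i$ to zero maps the
new ideal of equations onto the old one. Together with Theorem~\ref{binary}, this
shows that in characteristic zero the equality $\rt(I)=e$ holds for all $I$ if
and only if $d=2$.
\end{Remark}

\section{Quintics in Many Variables}

Our last construction transfers the syzygies of an arbitrary ideal of quadrics to
the equations of an almost complete intersection. Transferring large syzygies to
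a more rigid class of ideals is also the strategy of McCullough and Peeva
\cite{MP}, whose construction is different.

\begin{Theorem}\label{transfer}
Let $h_1,\ldots,h_r\in k[y_1,\ldots,y_m]$ be nonzero forms of degree $1$ or $2$.
There is an almost complete intersection $I$ of finite colength, generated by
quintics in $d=m+r+2$ variables, such that $\Syz(h_1,\ldots,h_r)$ is generated by
homogeneous vectors whose entries have degree at most $5\rt(I)$.
\end{Theorem}

\demo In $G=k[x,y_1,\ldots,y_m,z_1,\ldots,z_r]$ consider
\[ p_i=y_i+y_i^5,\qquad q_s=z_s+z_s^5-h_sx^2,\qquad u=x^5,\qquad
v=x^3+\sum c_iy_i+\sum c'_sz_s^2 .\]
The polynomials $p_i,q_s,u$ have finitely many common zeros, all with $x=0$. We
can thus choose $c_i,c'_s\in k$ so that $v$ vanishes at none of them but the
origin. Let $I\subset R=G[w]$ be generated by $w^5$ and by the homogenizations of
$p_i,q_s,u,v$ in degree $5$. These $d+1$ forms are linearly independent, and $I$
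has finite colength.

Set $w$ and the variable of $P$ that corresponds to $w^5$ equal to $1$. Then $P$
becomes a polynomial ring $P'$ acting on $G$ through $p_i,q_s,u,v$, and
$L_{[1]}$ becomes the module of $P'$-relations among $1,x,y_i,z_s$. This module
is generated by vectors of degree at most $\rt(I)$. Let $O$ be the completion of
$P'$ at the origin. By the choice of $v$, we have
$\widehat G:=G\otimes_{P'}O=k[[x,{\bf y},{\bf z}]]$. By flatness, the same
vectors generate the module $\Omega$ of all relations
\[ \alpha+\alpha'x+\sum\alpha''_iy_i+\sum\alpha_sz_s=0 \]
in $\widehat G$ with coefficients in $O$.

Consider the homomorphism
\[ \chi:\widehat G\lar k[[{\bf y}]][x]/(x^3),\qquad z_s\mapsto h_sx^2,\]
which fixes $x$ and the $y_i$. It sends $p_i,q_s,u,v$ to
$p_i,0,0,\sum c_iy_i$. It therefore induces a local homomorphism
$\beta:O\to k[[{\bf y}]]$, which takes polynomials of degree $j$ to polynomials
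of degree at most $5j$. Apply $\chi$ to a relation in $\Omega$ and take the
coefficient of $x^2$. This gives $\sum\beta(\alpha_s)h_s=0$, and so defines a map
\[ \tau:\Omega\lar\Syz({\bf h})\otimes k[[{\bf y}]] .\]

We claim that $\tau$ is onto. Let $\eta$ be the compositional inverse of the
series $t+t^5$. Since $y_i=\eta(p_i)$, we may regard $k[[{\bf y}]]$ as a subring
of $O$ on which $\beta$ is the identity. The quotient of $\widehat G$ by
$p_i,q_s,u,v$ is $k[x]/(x^3)$, so $\widehat G=O+Ox+Ox^2$. From
$z_s=\eta(q_s+h_sx^2)\in\eta(q_s)+h_s\widehat G$ we obtain $\gamma_s\in O$ with
\[ z_s\equiv\gamma_sh_sx^2\pmod{O+Ox}.\]
Applying $\chi$ gives $\beta(\gamma_s)=1$, and in particular $\gamma_s$ is a
unit. If $(\zeta_s)$ is a syzygy of the $h_s$ over $k[[{\bf y}]]$, then
$\sum\zeta_s\gamma_s^{-1}z_s\in O+Ox$. This is a relation in $\Omega$ whose image
is $(\zeta_s)$, which proves the claim.

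Hence $\Syz({\bf h})\otimes k[[{\bf y}]]$ is generated by polynomial syzygies of
degree at most $5\rt(I)$. By Nakayama's lemma, their homogeneous components
generate $\Syz({\bf h})$. \QED

For each $t\geq1$, Koh \cite{Ko} constructed an ideal in $22t-1$ variables,
generated by $22t-3$ quadrics and one linear form, with a minimal first syzygy of
degree at least $2^{2^{t-1}}$ (see also \cite{MP}). Applying
Theorem~\ref{transfer} to it, we obtain:

\begin{Corollary}\label{koh}
For every $t\geq1$ there is an almost complete intersection of finite colength,
generated by quintics in $d=44t-1$ variables over $\mathbb C$, with
\[ e\leq5^{44t-2}\qquad\mbox{and}\qquad
\rt(I)\geq\tfrac15\big(2^{2^{t-1}}-2\big).\]
\end{Corollary}

\begin{Remark}\rm Doubly exponential growth is the worst that can occur. By the
bound of Hermann (see \cite[Section 3]{As}), the kernel of a matrix with $h$ rows
and entries of degree at most $j$ in $N$ variables is generated by vectors of
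degree at most $(2hj)^{2^N}$. Applied to the border, Theorem~\ref{all} gives
\[ \rt(I)\leq(2dn^{d-1})^{2^{d+1}}+d \]
for every $I$. We have not determined the exact order of growth in $n$ for fixed
$d\geq3$. For $d=3$, Theorem~\ref{ternary} shows that it is at least cubic.
\end{Remark}

\end{document}
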